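# Testing Besov regularity: the separation rate for all Besov balls, and the exact constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carpentier proved that testing membership in a $B^s_{2,\infty}$ ball against rougher alternatives has the same $L_2$ separation rate as signal detection. Gutzeit proved the same for $B^s_{2,2}$. We determine the rate, including logarithmic factors, for every $B^s_{p,q}$ ball with $1\le p\le\infty$. The null hypothesis contributes its own term, which takes different forms for even $p$, other finite $p$, and $p=\infty$. In the settings of Carpentier and Gutzeit we also find the exact asymptotic constant. As a by-product, we close the logarithmic gap for testing an orthant.

## 1. Problem and results

We observe $dY=f\,dx+n^{-1/2}dW$ on $[0,1]$. As in [4], fix an orthonormal wavelet basis with $d_j=2^j$ elements at each level $j>J_0$ and a fixed number $d_{J_0}$ at the coarsest level. Let $f_j\in\mathbb R^{d_j}$ be the coefficients of $f$ at level $j$. The data are equivalent to independent vectors
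$$X_j=\theta_j+\xi_j,\qquad \theta_j=\sqrt n\,f_j,\qquad \xi_j\sim N(0,I_{d_j}).$$
As in [4, 9], Besov balls are defined through the coefficients:
$$\|f\|_{s,p,q}=\big\|\big(2^{js}d_j^{1/2-1/p}\|f_j\|_p\big)_j\big\|_{\ell_q}.$$
All distances are Euclidean, that is, in $L_2$. We test
$$H_0=\{\|f\|_{s,p,q}\le R\}\quad\text{against}\quad H_1(\rho)=\{\|f\|_{t,p_1,q_1}\le B,\ \operatorname{dist}(f,H_0)\ge\rho\}.$$
Throughout, $R,B>0$, $p,p_1\in[1,\infty]$, $q,q_1\in(0,\infty]$, and
$$s>t,\qquad s>(1/p-1/2)_+,\qquad t>(1/p_1-1/2)_+ .$$
The last two conditions say that the balls are compact in $L_2$.

Fix $\alpha\in(0,1)$. Let $\rho_n^*$ be the infimum of those $\rho$ for which some test $\Psi$ has risk
$$\sup_{H_0}\mathbb E\Psi+\sup_{H_1(\rho)}\mathbb E(1-\Psi)\le\alpha .$$

### Previous results

For $p=p_1=2$, the method of Bull and Nickl [2] gives $\rho_n^*\lesssim n^{-2t/(4t+1)}\vee n^{-s/(2s+1)}$. Carpentier [4] removed the second term, proving $\rho_n^*\asymp n^{-2t/(4t+1)}$ for $q=q_1=\infty$. Gutzeit [9] proved the same for $q=q_1=2$ and posed more general balls as an open problem. In both papers the constants in the upper and lower bounds do not match. To my knowledge these are the best results on this problem.

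Related work treats separation in the norm $L_p$ that matches the null ball: see [5] for Besov balls and [13] for $\ell_p$ and $L_p$ balls.

For the simple null $\{0\}$ the rate is known [11, 15]. It is
$$\varepsilon_n=\frac{D^{1/4}}{\sqrt n},\qquad\text{where } D=n^{1/(2t+1-1/u)},\quad u=\min(p_1,2).$$
In particular, $\varepsilon_n=n^{-2t/(4t+1)}$ when $p_1\ge2$.

### New results

**Theorem 1.** For all parameters as above, $\rho_n^*\asymp\varepsilon_n\vee r_n$ as $n\to\infty$, where
$$r_n=\begin{cases} n^{-s/(2s+1-1/p)}, & p\in\{2,4,6,\dots\},\\[2pt] (n\log n)^{-s/(2s+1)}, & p<\infty \text{ not an even integer},\\[2pt] (\log n/n)^{s/(2s+1)}(\log n)^{-2}, & p=\infty.\end{cases}$$

Suppose $p_1\ge2$. For even $p$, the detection rate is attained exactly when $s\ge2t(1-1/p)$. For all other $p$, it is attained exactly when $s\ge2t$. So the conclusion of [4], that the null has no effect on the rate for any $s>t$, holds for every $q$ when $p=2$ and fails for every $p\ne2$.

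For the exact constant, let $z_\alpha=2\Phi^{-1}(1-\alpha/2)$ and define
$$\mathcal V=\{v=(v_j):v_j\ge0,\ \|(4^{jt}v_j)_j\|_{\ell_{q_1/2}}\le B^2\},\qquad \mu(v)_j=\frac{nv_j}{\sqrt{2d_j}},$$
$$\bar\rho_n^{\,2}=\sup\Big\{\sum_jv_j:\ v\in\mathcal V,\ \|\mu(v)\|_2\le z_\alpha\Big\}.$$

**Theorem 2.** Let $p_1=2$ and $q_1\ge2$. Suppose that $r_n=o(\varepsilon_n)$ and $s-(1/p-1/2)_+>t$; both conditions are automatic when $p=2$. Then $\rho_n^*/\bar\rho_n\to1$.

The quantity $\bar\rho_n$ does not involve $s,p,q$ or $R$. It comes from the extremal problem for signal detection [8, 11], so the composite null does not even change the constant. In Carpentier's setting $q_1=\infty$, a Lagrange multiplier gives, for large $n$,
$$\bar\rho_n^{\,2}=\sum_j\min(\lambda d_j,B^24^{-jt}),\quad\text{where $\lambda$ solves}\quad \sum_j\frac{n^2\min(\lambda d_j,B^24^{-jt})^2}{2d_j}=z_\alpha^2 .$$

**Theorem 3.** For $X\sim N(\theta,I_d)$, the minimax Euclidean separation for testing $\theta\in(-\infty,0]^d$ is of order $\sqrt d/(\log d)^{3/2}$.

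Blanchard, Carpentier and Gutzeit [1] proved this lower bound and the upper bound $\sqrt d$. The matching upper bound is new.

### Method and credit

At each level we construct a lower confidence bound for $\|\theta_j\|_p$. Its accuracy is measured by the Euclidean distance from $\theta_j$ to the $\ell_p$ ball of that radius. This handles all $q$ at once.

Unbiased estimation of analytic approximants and moment matching come from work on estimating $L_p$ norms [14, 3, 10], where the first two forms of $r_n$ appear as estimation rates. We also use ideas from soft thresholding [7], cosine statistics [6], thresholded energy tests [15], and the priors of [12, 1].

Constants $c,C$ depend only on the fixed parameters, and any further dependence is shown by a subscript. The letter $Z$ denotes a standard normal variable.

## 2. Lower confidence bounds at one level

In this section $X=\theta+\xi\sim N(\theta,I_d)$ and $L=\log d$. Write
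$$\mathbb B_p(r)=\{y:\|y\|_p\le r\},\qquad N_\lambda(\theta)=\sum_i\min(\theta_i^2,\lambda^2).$$
The vectors $\theta$ and $|\theta|=(|\theta_i|)_i$ have the same distance to $\mathbb B_p(r)$.

We use two classical facts. The first is the Gaussian Poincaré inequality, $\operatorname{Var}\phi(x+Z)\le\mathbb E\phi'(x+Z)^2$.

For the second, let $g$ be entire and real on $\mathbb R$, with $|g(x+iy)|\le P(x)e^{y^2/4}$ for some polynomial $P$. Then
$$\tilde g(x):=\mathbb Eg(x+iZ)\quad\text{is real, and}\quad \mathbb E\tilde g(x+Z)=g(x).\tag{1}$$
Indeed, $Z'+iZ$ is rotation invariant for an independent copy $Z'$, so the mean value property applies.

**Proposition 4.** In each case below there is a statistic $\hat r\ge0$ with the following property. For every $\theta$, on the stated event or with the stated probability, $\hat r\le\|\theta\|_p$ and $\Delta:=\operatorname{dist}(\theta,\mathbb B_p(\hat r))^2$ obeys the stated bound.

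**(a)** For any $p$ and $\tau>0$, on the event $\|\xi\|_\infty\le\tau$: $\ \Delta\le4N_\tau(\theta)$.

**(b)** For even $p$ and $\eta\in(0,1)$, with probability at least $1-\eta$: $\ \Delta\le C\eta^{-3}d^{1-1/p}$.

**(c)** For $p<\infty$ and large $d$, with probability at least $1-Cd^{-c}$:
$$\Delta\le C\big(N_{3/\sqrt L}(\theta)+d^{3/4}\big)\le C'd/L .$$

**(d)** For $p=\infty$, $\beta\in(0,1)$ and large $d$, with probability at least $1-C/d$:
$$\Delta\le C_\beta\, d\big(L^{-3}\min(1,\hat r/\sqrt L)^{2\beta}+e^{-2\beta\sqrt L}\big).$$

*Proof of (a).* Take $\hat r=\|y\|_p$ with $y_i=(|X_i|-\tau)_+$. On the stated event, $(|\theta_i|-2\tau)_+\le y_i\le|\theta_i|$. Hence $\hat r\le\|\theta\|_p$ and $\Delta\le N_{2\tau}(\theta)\le4N_\tau(\theta)$. ∎

### 2.1 Finite $p$

The variance of an estimator of $\|\theta\|_p^p$ grows with $\theta$. The next lemma absorbs that growth by a short Euclidean step against the gradient of the norm.

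**Lemma 5.** Let $p<\infty$, $0\le\lambda\le1\le M$ and $\eta\in(0,1)$. Suppose $\tilde g\in C^1(\mathbb R)$ satisfies
$$|\tilde g'(x)|\le M(1+|x|)^{p-1},\qquad (|x|-\lambda)_+^p\le\mathbb E\tilde g(x+Z)\le|x|^p .$$
Put $\kappa=CM\eta^{-3/2}\ge1$. There is a statistic $\tilde r\ge0$ such that, with probability at least $1-\eta$, we have $\tilde r\le\|\theta\|_p$ and some vector $w$ satisfies
$$0\le w_i\le|\theta_i|,\qquad \||\theta|-w\|_2\le N_\lambda(\theta)^{1/2}+\kappa,\qquad \|w\|_p^p\le\tilde r^p+2\kappa^p\sqrt d .$$

*Proof.* Let $S=\sum_i\tilde g(X_i)$ and $V(x)^2=\sum_i(1+|x_i|)^{2p-2}$. The Poincaré inequality gives $\operatorname{Var}S\le CM^2V(\theta)^2$. By the Chebyshev and Markov inequalities, with probability at least $1-\eta$,
$$|S-\mathbb ES|\le CM\eta^{-1/2}V(\theta),\qquad V(\xi)\le C\sqrt{d/\eta}.$$
Work on this event. Since $V(x+y)\le C(V(x)+V(y))$ and $V\ge\sqrt d$, both $V(X)/V(\theta)$ and its inverse are at most $C\eta^{-1/2}$. Define
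$$\tilde r^p=\big(S-C_1M\eta^{-1}V(X)\big)_+$$
with $C_1$ large enough. Then $\tilde r\le\|\theta\|_p$.

Put $v_i=(|\theta_i|-\lambda)_+$ and $G^2=\sum_iv_i^{2p-2}$, with $0^0=1$. Since $V(\theta)\le C(\sqrt d+G)$,
$$\tilde r^p\ge\|v\|_p^p-\kappa(\sqrt d+G).\tag{2}$$
If $G=0$, take $w=v$. Otherwise let $y_i=v_i^{p-1}/G$, so that $\|y\|_2=1$, and set $w_i=(v_i-\kappa y_i)_+$. Then $\|v-w\|_2\le\kappa$, while $\||\theta|-v\|_2^2=N_\lambda(\theta)$.

Considering the cases $v_i\ge\kappa y_i$ and $v_i<\kappa y_i$ separately gives
$$w_i^p\le v_i^p-\kappa y_iv_i^{p-1}+(\kappa y_i)^p .$$
Summing, and using $\sum y_i^p\le\sum y_i\le\sqrt d$, we get $\|w\|_p^p\le\|v\|_p^p-\kappa G+\kappa^p\sqrt d$. Combine this with (2). ∎

*Proof of Proposition 4(b).* Apply (1) to $g(z)=z^p$, and use Lemma 5 with $\lambda=0$ and $M=C$. Take $\hat r=\tilde r$. Shrinking $w$ radially into $\mathbb B_p(\hat r)$ moves it in $\ell_p$ by
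$$(\|w\|_p-\hat r)_+\le(2\kappa^p\sqrt d)^{1/p}.$$
Since $\|\cdot\|_2\le d^{1/2-1/p}\|\cdot\|_p$, we obtain $\sqrt\Delta\le\kappa+2\kappa d^{1/2-1/(2p)}$. ∎

*Proof of Proposition 4(c).* Let $k=\lfloor p\rfloor$, $\gamma=p/k\in[1,2)$ and $\omega=k^{-1}\sqrt{L/(10p)}$. For large $d$ we have $\omega\ge1$. Define the entire function
$$F(z)=c_\gamma\int_0^\omega\frac{1-\cos vz}{v^{1+\gamma}}\,dv,\qquad c_\gamma^{-1}=\int_0^\infty\frac{1-\cos v}{v^{1+\gamma}}\,dv .$$
For real $x$, extending the integral to infinity gives $|x|^\gamma$. The omitted part lies in $[0,\lambda^\gamma]$, where $\lambda=(2c_\gamma/\gamma)^{1/\gamma}/\omega\asymp L^{-1/2}$. Also $F(x)\ge0$. As $\gamma\ge1$, the function $g=F^k$ therefore satisfies
$$(|x|-\lambda)_+^p\le g(x)\le|x|^p .$$

The integrals $\int_0^Tv^{-\gamma}\sin v\,dv$ are bounded in $T$, so $|F'(x)|\le C|x|^{\gamma-1}$. Moreover, $|F''(x+iy)|\le C\omega^{2-\gamma}e^{\omega|y|}$. Integrating vertically gives
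$$|F'(x+iy)|\le C(1+|x|)^{\gamma-1}e^{\omega|y|},\qquad |F(x+iy)|\le C(1+|x|)^{\gamma}e^{\omega|y|}.$$
Thus $|g'(x+iy)|\le C(1+|x|)^{p-1}e^{k\omega|y|}$. So $\tilde g$ from (1) satisfies the hypotheses of Lemma 5 with $M=Ce^{k^2\omega^2/2}=Cd^{1/(20p)}$.

Apply the lemma with $\eta=d^{-1/(20p)}$. Then $\kappa\le Cd^{1/(8p)}$ and $b:=2\kappa^p\sqrt d\le Cd^{5/8}$. Let $\hat r$ be the maximum of $\tilde r$ and the statistic of part (a) with $\tau=2\sqrt L$. Both guarantees hold with probability at least $1-\eta-2/d$.

Put $m=\lceil b\lambda^{-p}\rceil\le Cd^{5/8}L^{p/2}$. There are two cases.

* At least $m$ coordinates of $w$ are $\ge\lambda$. Lower $m$ of them by $\lambda$. This reduces $\|w\|_p^p$ by at least $m\lambda^p\ge b$, so the new vector lies in $\mathbb B_p(\hat r)$. Hence $\sqrt\Delta\le N_\lambda(\theta)^{1/2}+\kappa+\lambda\sqrt m$.
* Fewer than $m$ coordinates are $\ge\lambda$. The others satisfy $w_i\le\min(|\theta_i|,\lambda)$, so part (a) gives
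$$\Delta/4\le N_\tau(\theta)\le\tau^2m+2\||\theta|-w\|_2^2+2N_\lambda(\theta).$$

In both cases $\Delta\le C(N_\lambda(\theta)+d^{3/4})$. Finally, $N_\lambda\le CN_{3/\sqrt L}$. ∎

### 2.2 The cube

Put $\tau=2\sqrt L$ and define the entire cutoff function
$$\chi(z)=(8\pi)^{-1/2}\int_{-2\tau}^{2\tau}e^{-(z-v)^2/8}\,dv .$$
On the real line, $\chi(x)=\mathbb P(|x+2Z|\le2\tau)$. Thus $0\le\chi\le1$ on $\mathbb R$, $\chi\ge1/3$ on $[0,2\tau]$, and
$$|\chi(x+iy)|\le \exp\big(y^2/8-(|x|-2\tau)_+^2/8\big).$$

Suppose $P$ is entire, real on $\mathbb R$, and satisfies
$$|P(z)|\le\exp\big((L+\sqrt L\,|z|)/24\big).\tag{3}$$
Let $g=(P-1)\chi$. Apply the inequality $\sqrt L\,v/24\le v^2/8+L/288$ to $v=|y|$ and to $v=(|x|-2\tau)_+$. This gives $|g(x+iy)|\le2d^{1/4}e^{y^2/4}$. Therefore $|\tilde g|\le3d^{1/4}$, and (1) together with Hoeffding's inequality gives, for every $\theta$,
$$\mathbb P\Big(\Big|\sum_i\tilde g(X_i)-\sum_ig(\theta_i)\Big|>d\Big)\le2e^{-\sqrt d/18}.\tag{4}$$

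*Proof of Proposition 4(d).* Let $\sigma=e^{-\sqrt L}$. For $a\in\{\sigma,2\sigma,\dots\}$ put $\ell(a)=\operatorname{arccosh}(1+\sqrt L/a)$. Let $m=m(a)$ be the largest even integer not exceeding $L/(24\ell(a))$. For large $d$ we have $\ell(a)\le2\sqrt L$, so $m\ge2$ and $m\ge L/(48\ell(a))$.

Let $T_m$ be the Chebyshev polynomial. Its roots are real and below 1, so its Taylor coefficients at 1 are nonnegative. By concavity of $v\mapsto\operatorname{arccosh}(1+v)$,
$$|T_m(1+z/a)|\le T_m(1+|z|/a)\le\exp\big(m\ell(a)(1+|z|/\sqrt L)\big).$$
So $P(z)=T_m(1+z/a)$ satisfies (3). Write $g_a=(P-1)\chi$. We have $|T_m|\le1$ on $[-1,1]$, $T_m\ge-1$ on $\mathbb R$, and $T_m''(1)=m^2(m^2-1)/3$. Consequently,
$$g_a\le0\ \text{ on }[-2a,0],\qquad g_a(x)\ge\frac{m^4x_+^2}{24a^2}-2\ \text{ for }x\le2\tau.\tag{5}$$

Call $a$ *accepted* if $\|X\|_\infty\le a+\tau$ and both $\sum_i\tilde g_a(X_i-a)$ and $\sum_i\tilde g_a(-X_i-a)$ are at most $d$. Let $\hat a$ be the least accepted grid point, and put $\hat r=\hat a-\sigma$. If no point is accepted, put $\hat r=0$.

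The interval $[\|\theta\|_\infty-2\tau,\ \|\theta\|_\infty+\sigma]$ contains at most $d$ grid points. By (4), with probability at least $1-C/d$, both sums are within $d$ of their means at all these points, and $\|\xi\|_\infty\le\tau$. Work on this event.

By (5), the least grid point $\ge\|\theta\|_\infty$ is accepted. Hence $\hat r\le\|\theta\|_\infty$. Acceptance also forces $\hat a\ge\|\theta\|_\infty-2\tau$. So $\hat a$ lies in the interval above, and $\sum_ig_{\hat a}(\pm\theta_i-\hat a)\le2d$ for both signs. By (5),
$$\operatorname{dist}(\theta,\mathbb B_\infty(\hat a))\le C\sqrt d\,\frac{\hat a}{m(\hat a)^2}\le C\frac{\sqrt d}{L^{3/2}}\cdot\frac{\operatorname{arccosh}^2(1+y)}{y},\qquad y=\frac{\sqrt L}{\hat a}.$$
The last fraction is at most $C_\beta\min(1,1/y)^\beta$. Substitute $\hat a=\hat r+\sigma$, and add $\sigma\sqrt d$ to pass to $\mathbb B_\infty(\hat r)$. ∎

### 2.3 Truncated energy

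**Lemma 6.** Let $\eta\in(0,1)$. In each case below there is a statistic $\hat N\ge0$ such that, for every $\theta$, with probability at least $1-\eta$,
$$\hat N\le N_\lambda(\theta)\le C(\hat N+\mathcal R).$$

**(a)** For any $\lambda>0$, one may take $\mathcal R=e^{1/\lambda^2}\sqrt d/\eta$.

**(b)** For $\lambda,h\ge2$ and $u\in[1,2]$, one may take $\mathcal R=(1+e^{-h^2/4}\sqrt d)/\eta+h^{2-u}\|\theta\|_u^u$.

*Proof.* Suppose a statistic $S$ has mean $m\ge0$ and variance at most $\kappa(m+v)$, with $\kappa$ and $v$ known. With probability at least $1-\eta$,
$$|S-m|\le m/2+b,\qquad b=\kappa/(2\eta)+\sqrt{\kappa v/\eta}.$$
Then $\hat N=\frac23(S-b)_+$ satisfies $\hat N\le m\le3\hat N+4b$. It remains to choose $S$.

(a) Take $S=\sum_i\tilde g(X_i)$, where
$$\tilde g(x)=\frac{\lambda^2}2\int_0^1\big(1-e^{y^2/(2\lambda^2)}\cos(yx/\lambda)\big)\,dy .$$
Then $\mathbb E\tilde g(x+Z)=\frac{\lambda^2}2\big(1-\frac{\sin(x/\lambda)}{x/\lambda}\big)$, so $cN_\lambda(\theta)\le m\le N_\lambda(\theta)$. Also $|\tilde g'(x)|\le e^{1/(2\lambda^2)}\min(|x|,\lambda)$. The Poincaré inequality gives $\operatorname{Var}S\le Ce^{1/\lambda^2}(m+d)$, which proves (a).

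(b) Let $\psi(x)=\min((|x|-h)_+,\lambda)^2$ and $S=\sum_i(\psi(X_i)-\mathbb E\psi(Z))$. Note that $\mathbb E\psi(Z)\le e^{-h^2/2}$. Put $g(x)=\mathbb E\psi(x+Z)-\mathbb E\psi(Z)$.

Since $\psi$ is nondecreasing in $|x|$ and bounded by $\lambda^2$, we have $0\le g\le\lambda^2$. Since $\psi(x)-x^2$ is even and concave, $g(x)\le x^2$. Thus $m\le N_\lambda(\theta)$. For $|x|\ge2h$,
$$g(x)\ge\tfrac12\min(|x|/2,\lambda)^2-1\ge\tfrac1{16}\min(x^2,\lambda^2).$$
Hence $N_\lambda(\theta)\le16m+(2h)^{2-u}\|\theta\|_u^u$. Finally, $\psi'^2\le4\psi$ gives $\operatorname{Var}S\le4(m+de^{-h^2/2})$. ∎

## 3. Upper bound in Theorem 1

Put $A_n=nr_n^2$ and $a_j=R\sqrt n\,2^{-j(s+1/2)}$. Define $D_0$ and $\bar a$ by the following table, whose last column is a direct computation.

| | $D_0$ | $\bar a$ | $A_n$ |
|---|---|---|---|
| $p$ even | $n^{1/(2s+1-1/p)}$ | $D_0^{-1/(2p)}$ | $D_0^{1-1/p}$ |
| other finite $p$ | $(n\log n)^{1/(2s+1)}$ | $(\log n)^{-1/2}$ | $D_0/\log n$ |
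| $p=\infty$ | $(n/\log n)^{1/(2s+1)}$ | $(\log n)^{1/2}$ | $D_0/\log^3n$ |

In every case,
$$a_j=R\,\bar a\,(D_0/2^j)^{s+1/2}.\tag{6}$$

**Levels.** Let $j_0=\lfloor\log_2D_0\rfloor$ and $J=\lfloor\log_2D\rfloor$. Put $\bar p=\min(p,2)$ and $\nu=\bar p(s+1/2)-1>0$. Set
$$j_1=\begin{cases}j_0,&2\le p<\infty,\\ j_0+\lceil(4/\nu)\log_2\log n\rceil,&\text{otherwise.}\end{cases}$$
Under the alternative, $\|\theta_j\|_2\le B\sqrt n\,2^{-j(t+1/2-1/u)}$ for $j>J_0$. We can therefore choose $j_2\asymp\log n$, larger than $j_1$ and $J$, such that $\sum_{j>j_2}\|\theta_j\|_2^2\le1$ under the alternative.

Put $\tau=2\sqrt{\log d_{j_2}}$. With probability $1-o(1)$, we have $\|\xi_j\|_\infty\le\tau$ for all $j\le j_2$.

**Statistics.** Fix a small $\eta>0$. For $j\le j_2$, take $\hat r_j$ from Proposition 4 as follows, and write $\Delta_j$ for the corresponding squared distance.

* If $p$ is even and $j\le j_0$, use (b) with error probability $\eta2^{-(j_0-j)/12}$.
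* If $p$ is not even and $j_0/2<j\le j_1$, use (c) or (d). In (d), choose $\beta>1/(2s+1)$.
* At all remaining levels, use (a) with threshold $\tau$.

Let $I=(j_0,j_2]$ if $p<\infty$, and $I=(j_1,j_2]$ if $p=\infty$. For $j\in I$, take $\hat N_j$ from Lemma 6 as follows, and write $\mathcal R_j$ for its remainder.

* If $j\le j_1$, which occurs only when $p<2$, use (a) with $\lambda_j=3/\sqrt{\log d_j}$ and error probability $d_j^{-1/9}$.
* If $j_1<j\le J$, use (a) with $\lambda_j=\tau$ and error probability $\eta2^{-(J-j)/4}$.
* If $j>\max(j_1,J)$, use (b) with $\lambda_j=\tau$, $h=2\sqrt{j-J}$ and error probability $\eta/(j-J)^2$.

All these guarantees hold simultaneously with probability at least $1-C\eta-o(1)$, uniformly in $f$. We work on that event.

**The test.** Under $H_0$, Hölder's inequality and (6) give, for $j\in I$,
$$N_{\lambda_j}(\theta_j)\le\lambda_j^{2-\bar p}d_ja_j^{\bar p}\le C\lambda_j^{2-\bar p}D_0\bar a^{\bar p}\,2^{-\nu(j-j_0)}.$$
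The factor in front of $2^{-\nu(j-j_0)}$ is $O(A_n)$ if $2\le p<\infty$ or $j\le j_1$. In all cases it is $O(A_n\log^4n)$. By the choice of $j_1$, there is a constant $C_0$ such that $\sum_{j\in I}N_{\lambda_j}(\theta_j)\le C_0A_n$ on $H_0$.

Accept $H_0$ if and only if
$$\big\|\big(2^{js}d_j^{1/2-1/p}\hat r_j\big)_{j\le j_2}\big\|_{\ell_q}\le R\sqrt n\qquad\text{and}\qquad\sum_{j\in I}\hat N_j\le C_0A_n.\tag{7}$$
All the statistics are lower bounds, so the test accepts when $f\in H_0$.

**Power.** Suppose $\|f\|_{t,p_1,q_1}\le B$ and (7) holds. Project each $\theta_j$, $j\le j_2$, onto $\mathbb B_p(\hat r_j)$, and set the higher levels to zero. By the first condition in (7), the result lies in $\sqrt n\,H_0$. Therefore
$$n\operatorname{dist}(f,H_0)^2\le1+\sum_{j\le j_2}\Delta_j .$$
We bound this sum in three parts.

*Levels $j\le j_0$.* For even $p$, we have $\Delta_j\le C_\eta2^{(j_0-j)/4}d_j^{1-1/p}$. Since $1-1/p\ge1/2$, these terms sum to at most $C_\eta A_n$.

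For other $p$, the levels $j\le j_0/2$ contribute $O(\tau^2\sqrt{D_0})=o(A_n)$. Each remaining level contributes at most $Cd_j/\log n$ if $p<\infty$, and at most $Cd_j/\log^3n$ if $p=\infty$. The sum is $O(A_n)$.

*Levels $j_0<j\le j_1$ when $p=\infty$.* Condition (7) implies $\hat r_j\le a_j$. By (6) and Proposition 4(d),
$$\Delta_j\le CA_n2^{(j-j_0)(1-(2s+1)\beta)}+Cd_je^{-c\sqrt{\log n}}.$$
Since $(2s+1)\beta>1$ and $d_{j_1}\le D_0(\log n)^C$, the sum is $O(A_n)$.

*Levels in $I$.* When $p<2$ we have $\sum_{j\le j_1}d_j^{3/4}=o(A_n)$. Proposition 4, Lemma 6 and the second condition in (7) thus give
$$\sum_{j\in I}\Delta_j\le CA_n+C\sum_{j\in I}\mathcal R_j .$$
For $j\le j_1$ we have $\mathcal R_j\le d_j^{3/4}$, with sum $o(A_n)$. For $j_1<j\le J$, the remainders sum to at most $C_\eta\sqrt D$.

For $j=J+k>\max(j_1,J)$, Hölder's inequality and the definition of $D$ give
$$\|\theta_j\|_u^u\le d_j\big(B\sqrt n\,d_j^{-t-1/2}\big)^u\le C\sqrt D\,2^{-k\nu_1},\qquad \nu_1=u(t+1/2)-1>0 .$$
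Hence
$$\mathcal R_j\le C_\eta k^2\big(1+\sqrt D\,(\sqrt2/e)^k\big)+C\sqrt{kD}\,2^{-k\nu_1}.$$
These terms sum to at most $C_\eta(\log^3n+\sqrt D)\le C'_\eta\sqrt D$.

Altogether, acceptance implies $\operatorname{dist}(f,H_0)^2\le C_\eta(r_n^2+\varepsilon_n^2)$. Taking $\eta$ small enough proves the upper bound. ∎

**A truncated version.** Let $J'\le J$, and let $f_{\le J'}$ be the part of $f$ on levels up to $J'$. Run the test on these levels only, replacing $\eta2^{-(J-j)/4}$ by $\eta2^{-(J'-j)/4}$. The same proof shows that, outside an event of probability $C\eta+o(1)$, this test accepts under $H_0$, and acceptance implies
$$\operatorname{dist}(f_{\le J'},H_0)^2\le C_\eta\big(r_n^2+2^{J'/2}/n\big).\tag{8}$$
The constants do not depend on $J'$.

## 4. Lower bounds in Theorem 1

For priors $\pi_0,\pi_1$ on $f$, every test has risk at least
$$1-\mathrm{TV}(\mathbb P_{\pi_0},\mathbb P_{\pi_1})-\pi_0(H_0^c)-\pi_1(H_1(\rho)^c).$$
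It therefore suffices to find priors that lie in the respective hypotheses with probability tending to one, and whose mixtures have arbitrarily small total variation distance. We use the standard bound
$$\mathrm{TV}(P^{\otimes d},Q^{\otimes d})\le\min\big\{d\,\mathrm{TV}(P,Q),\ (e^{d\chi^2(P,Q)}-1)^{1/2}\big\}.$$

Let $\varphi$ be the standard normal density. Suppose $\mu_0,\mu_1$ are symmetric laws on $[-b,b]$ whose moments of order below $k$ agree. Then, as in [3],
$$\chi^2(\mu_1*\varphi,\mu_0*\varphi)\le e^{b^2/2}\sum_{l\ge k}\frac{(2b^l)^2}{l!}\le4e^{3b^2/2}\frac{b^{2k}}{k!}.\tag{9}$$
To see this, note that symmetry gives $\mu_0*\varphi\ge e^{-b^2/2}\varphi$. Then expand $e^{vx-v^2/2}=\sum_lv^l\mathrm{He}_l(x)/l!$ and use the orthogonality of the Hermite polynomials.

### 4.1 The term $r_n$

Take $j=j_0+K$, where $K$ is a large fixed integer, and write $d=d_j\asymp D_0$ and $a=a_j$. By (6), the ratio $a/\bar a$ can be made as small as we wish by increasing $K$.

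Under $\pi_i$, let $\theta_j=aU$, where $U$ has independent coordinates with law $\mu_i$, and let all other levels vanish. Then
$$\operatorname{dist}(f,H_0)=Rd^{-s-1/2}\operatorname{dist}\big(U,\mathbb B_p(d^{1/p})\big),\qquad \|f\|_{t,p_1,q_1}\le Rd^{t-s}\|U\|_\infty.\tag{10}$$
In each construction below, every moment of $\mu_1$ is bounded uniformly in $n$. Since $s>t$, it follows that $\|f\|_{t,p_1,q_1}\to0$ in probability.

**Finite $p$.** We shall choose fixed laws with $\int|x|^pd\mu_0<\int|x|^pd\mu_1$. After a common dilation, these two moments lie on opposite sides of 1. The law of large numbers then gives $\pi_0(H_0)\to1$.

Under $\pi_1$, put $v_i=\operatorname{sgn}(U_i)|U_i|^{p-1}$. With probability tending to one, $\|v\|_2\le C\sqrt d$ and, for all $y\in\mathbb B_p(d^{1/p})$,
$$\langle v,U-y\rangle\ge\|U\|_p^{p-1}\big(\|U\|_p-d^{1/p}\big)\ge cd .$$
By Cauchy–Schwarz and (10), $\operatorname{dist}(f,H_0)\ge cd^{-s}\asymp r_n$. It remains to choose the laws.

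*Even $p$.* The symmetric signed measure $\sum_{i=0}^p(-1)^i\binom pi\delta_{i-p/2}$ annihilates polynomials of degree below $p$, and it integrates $x^p$ to $p!$. Let $\mu_1$ and $\mu_0$ be its normalized positive and negative parts. By (9), $d\chi^2\le Cda^{2p}$, which by (6) is arbitrarily small for large $K$.

*Other finite $p$.* There is a real Schwartz function $w$ with $\hat w\in C_c^\infty(\mathbb R\setminus\{0\})$ and $\int|x|^pw>0$. Otherwise the Fourier transform of the tempered distribution $|x|^p$ would be supported at 0, and $|x|^p$ would be a polynomial.

Since $\int w=0$, we may normalize $w$ so that $w_+$ and $w_-$ are probability densities. Take them as $\mu_1$ and $\mu_0$, dilated as above. The difference $G$ of the two one-coordinate mixture densities has Fourier transform
$$\hat G(v)=\hat w(av)e^{-v^2/2},$$
which vanishes for $|v|\le c/a$. By Cauchy–Schwarz and Plancherel,
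$$\|G\|_1\le C\big(\|\hat G\|_2+\|\hat G'\|_2\big)\le Ce^{-c'/a^2}.$$
Here $\bar a=(\log n)^{-1/2}$, so $d\|G\|_1\to0$ when $K$ is large enough.

**The case $p=\infty$.** Let $k=\lceil\log d\rceil$ and $y=\cosh(1/k)\ge1+1/(2k^2)$. Let $l_0,\dots,l_k$ be the Lagrange basis for the nodes $x_i=\cos(i\pi/k)$. The sign of $l_i(y)$ is $(-1)^i=T_k(x_i)$, so
$$\sum_i|l_i(y)|=T_k(y)=\cosh1 .$$
The signed measure $\delta_y-\sum_il_i(y)\delta_{x_i}$ annihilates polynomials of degree at most $k$. Its positive and negative parts each have mass $(1+\cosh 1)/2<2$. Normalize and symmetrize them to obtain $\mu_1$ and $\mu_0$. Then $\mu_0$ is supported on $[-1,1]$, while $\mu_1(\{y\})=\mu_1(\{-y\})>1/4$.

Choose $K$ so that $(2a)^2\le k/20$ for large $n$. By (9) and $k!\ge(k/e)^k$,
$$d\chi^2\le4d\,(e^{43/40}/20)^k\le4de^{-3k/2}\to0 .$$
We have $\pi_0(H_0)=1$. Under $\pi_1$, with probability tending to one, at least $d/3$ coordinates satisfy $|U_i|=y$. By (10), $\operatorname{dist}(f,H_0)\ge cd^{-s}k^{-2}\asymp r_n$.

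### 4.2 The term $\varepsilon_n$

Take $\pi_0=\delta_0$. For $\pi_1$ we use the classical detection priors on level $J$, with $d=d_J\asymp D$ and a small constant $\delta>0$.

If $f$ lives on one level and its nonzero coefficients have equal modulus, Hölder's inequality gives $\langle f,g\rangle\le R\|f\|_2^2/\|f\|_{s,p,q}$ for all $g\in H_0$. Hence
$$\operatorname{dist}(f,H_0)\ge\|f\|_2\big(1-R/\|f\|_{s,p,q}\big).\tag{11}$$

If $p_1\ge2$, let the coordinates of $\theta_J$ be $\pm\delta d^{-1/4}$ with independent fair signs. Then $d\chi^2=d(\cosh(\delta^2d^{-1/2})-1)=O(\delta^4)$. Moreover,
$$\|f\|_{t,p_1,q_1}\le\delta,\qquad \|f\|_2\asymp\delta\varepsilon_n,\qquad \|f\|_{s,p,q}\asymp\delta d^{s-t}\to\infty .$$
By (11), $\rho_n^*\gtrsim\varepsilon_n$.

If $p_1<2$, let the coordinates independently equal $\pm\delta$ with probability $d^{-1/2}/2$ each, and 0 otherwise. Then $d\chi^2=\cosh\delta^2-1$. With probability tending to one, the number of nonzero coordinates lies in $[\sqrt d/2,2\sqrt d]$. In that case
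$$\|f\|_{t,p_1,q_1}\le2\delta,\qquad\|f\|_2\asymp\delta\varepsilon_n,\qquad \|f\|_{s,p,q}\asymp\delta\, d^{\,s-t-1/(2p)+1/(2p_1)} .$$
If the last exponent is positive, (11) again gives $\rho_n^*\gtrsim\varepsilon_n$.

Otherwise $p<p_1<2$ and $2t+1-1/p_1\ge2s+1-1/p>s+1/2$. Then $n\varepsilon_n^2=\sqrt D$ is smaller than $n^{1/(2s+1)}$ by a power of $n$. So $\varepsilon_n=o(r_n)$, and Section 4.1 already suffices. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Here $\varepsilon_n^2=\sqrt D/n=D^{-2t}$. For an integer $K\ge0$, let $W=\{j:|j-J|\le K\}$. Every $v\in\mathcal V$ satisfies
$$\sum_{j>J+K}v_j\le C4^{-Kt}\varepsilon_n^2,\qquad \sum_{j<J-K}v_j\le C2^{-K/2}\varepsilon_n^2\|\mu(v)\|_2,\tag{12}$$
where the second bound follows from Cauchy–Schwarz. Taking $K=0$ and using $v_J\le C\varepsilon_n^2$ shows that $\bar\rho_n\lesssim\varepsilon_n$. Taking $v$ supported on level $J$, with $v_J=c\varepsilon_n^2$, gives the reverse bound. Thus $\bar\rho_n\asymp\varepsilon_n$.

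Let $f_W$ be the part of $f$ on the levels in $W$. For fixed $K$, the assumption $s-(1/p-1/2)_+>t$ gives
$$\sup_{f\in H_0}\|f_W\|_2=o(\varepsilon_n).\tag{13}$$

For $j\in W$, with $v_j=\|f_j\|_2^2$, consider
$$Q_j:=\frac{\|X_j\|_2^2-d_j}{\sqrt{2d_j}}=\mu(v)_j+\frac{\|\xi_j\|_2^2-d_j}{\sqrt{2d_j}}+\frac{2\langle\theta_j,\xi_j\rangle}{\sqrt{2d_j}} .$$
The last term has variance $O_K(D^{-1/2})$, uniformly over both hypotheses. The middle terms do not depend on $f$ and converge jointly in law to $N(0,I_{2K+1})$. Hence
$$\langle y,\,Q-\mu(v)\rangle\Rightarrow N(0,1),\tag{14}$$
uniformly over both hypotheses and over unit vectors $y\in\mathbb R^W$. By (13), $\mu(v)_j\to0$ for $j\in W$, uniformly on $H_0$.

**Upper bound.** Fix $\delta>0$ and let $\rho^2=(1+2\delta)\bar\rho_n^{\,2}$. Since $2\Phi(-(1+\delta)z_\alpha/2)<\alpha$, we can fix $\eta$ so small that adding the errors of the truncated test from Section 3 preserves this strict inequality. Run that test with $J'=J-K-1$.

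By (12) and $r_n=o(\varepsilon_n)$, we can then fix $K$ so that, for large $n$, the right side of (8) plus $\sum_{j>J+K}v_j$ is at most $\delta\bar\rho_n^{\,2}$. A nearest point of $H_0$ to $f_{\le J'}$ vanishes above level $J'$, so
$$\operatorname{dist}(f,H_0)^2\le\operatorname{dist}(f_{\le J'},H_0)^2+\sum_{j\in W}v_j+\sum_{j>J+K}v_j .$$
Thus each $f\in H_1(\rho)$ either violates (8), and is detected by the truncated test, or satisfies $\sum_{j\in W}v_j\ge(1+\delta)\bar\rho_n^{\,2}$. In the second case, $(\mu(v)_j)_{j\in W}$ belongs to
$$\mathcal C=\Big\{\mu(v):\ v\in\mathcal V\text{ supported on }W,\ \sum_jv_j\ge(1+\delta)\bar\rho_n^{\,2}\Big\}.$$
This set is compact, and it is convex because $q_1\ge2$. If it is empty, the truncated test suffices.

Every point of $\mathcal C$ has norm at least $(1+\delta)z_\alpha$. Otherwise, multiplying the corresponding $v$ by $\min(1,z_\alpha/\|\mu(v)\|_2)$ would contradict the definition of $\bar\rho_n$. Let $y$ be the unit vector in the direction of the point of $\mathcal C$ nearest the origin. By convexity, $\langle y,\mu\rangle\ge(1+\delta)z_\alpha$ for all $\mu\in\mathcal C$.

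Reject if the truncated test rejects or if $\langle y,Q\rangle>(1+\delta)z_\alpha/2$. By (14), the risk is at most
$$2\Phi(-(1+\delta)z_\alpha/2)+C\eta+o(1),$$
which is below $\alpha$ for large $n$.

**Lower bound.** Fix $\delta\in(0,1/4)$. Take a near-maximizer in the definition of $\bar\rho_n$, restrict it to $W$, and multiply it by $1-\delta$. By (12), for large fixed $K$ this gives $v\in\mathcal V$ supported on $W$ with
$$\sum_jv_j\ge(1-3\delta)\bar\rho_n^{\,2},\qquad\|\mu(v)\|_2\le(1-\delta)z_\alpha .$$
Write $\mu=\mu(v)$. Let the coordinates of $\theta_j$ be $\pm b_j$ with independent fair signs, where $b_j^2=nv_j/d_j=\mu_j\sqrt{2/d_j}$. By (13), for large $n$ this prior is supported on $H_1(\rho)$ with $\rho^2=(1-4\delta)\bar\rho_n^{\,2}$.

Its likelihood ratio against $f=0$ is $\Lambda=\prod_{j,i}e^{-b_j^2/2}\cosh(b_jX_{ji})$. The expansion $\log\cosh x=x^2/2-x^4/12+O(x^6)$ holds on all of $\mathbb R$. With the law of large numbers it gives, under $f=0$,
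$$\log\Lambda=\langle\mu,Q\rangle-\|\mu\|_2^2/2+o_P(1).$$
By (14), every test has risk at least
$$\mathbb E_0\min(1,\Lambda)=2\Phi(-\|\mu\|_2/2)+o(1)\ge2\Phi(-(1-\delta)z_\alpha/2)+o(1),$$
which exceeds $\alpha$ for large $n$. Letting $\delta\downarrow0$ in both bounds completes the proof. ∎

## 6. Proof of Theorem 3

Use the notation of Section 2.2. The function $P(z)=\cosh(L^{3/4}\sqrt z/24)$ is entire and satisfies (3). For $g=(P-1)\chi$ we have
$$-2\le g\le0\ \text{ on }(-\infty,0],\qquad g(x)\ge cL^3x^2\ \text{ on }[0,2\tau].$$
Accept if $\max_iX_i\le\tau$ and $\sum_i\tilde g(X_i)\le d$.

By (4), outside an event of probability $O(1/d)$, this sum is within $d$ of its mean and $\|\xi\|_\infty\le\tau$. Then the test accepts if $\theta$ lies in the orthant. Conversely, acceptance implies $\max_i\theta_i\le2\tau$ and $\sum_ig(\theta_i)\le2d$, so that
$$\sum_i(\theta_i)_+^2\le Cd/L^3 .$$
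This proves the upper bound.

The lower bound is due to [1]. It also follows, for every $\alpha$, from the laws for $p=\infty$ in Section 4.1, by taking $\theta_i=a(U_i-1)$ with $a=\sqrt{k/80}$. Under $\mu_0$ the vector $\theta$ lies in the orthant. Under $\mu_1$, with probability tending to one, its distance to the orthant is at least $c\sqrt d\,a/k^2\asymp\sqrt d/L^{3/2}$. ∎
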